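\documentclass[preprint,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\operatorname{Op}}
\providecommand{\Tr}{\operatorname{Tr}}
\providecommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\mathcal{K}}
\begin{document}

\title{The Rate of Feynman's Decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hadron at rest is a coherent bound state, while a fast hadron looks
like an incoherent ensemble of partons. Kim and Noz attributed this to
the unobserved time separation between the quarks, and estimated from an
oscillator model that the effect is governed by $e^{-2\eta}$, where
$\eta$ is the rapidity. We ask how much coherence is really left. For any
number of quarks and any smooth, rapidly decreasing wave function with
finitely many components, it is shown that the distance from the observed
state to the separable states is $2\K e^{-2\eta}+o(e^{-2\eta})$, both in
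trace distance and in infidelity. The coefficient $\K$ is given exactly
by the quantum metric and the Berry curvature of the light-cone wave
function. No Gaussian form is assumed. In the absence of time-like
excitations, the least upper bound on $\K$ is fixed by the time-energy
uncertainty product, and it is smallest for a Gaussian time distribution.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Quantum mechanics adds amplitudes, and the parton model adds
probabilities. Both are used for the same hadron, the first for
Gell-Mann's quarks in the rest frame~\cite{gell64}, and the second for
Feynman's partons in a frame where the hadron is very fast~\cite{fey69}.
A Lorentz boost is a unitary transformation, and it cannot by itself turn
one rule into the other.

Kim and Noz proposed that the change lies in the
observation~\cite{kn02}. A covariant wave function depends on the time
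separation between the quarks, which nobody measures. They computed the
resulting entropy for the oscillator ground state. They also noted that
an external signal crosses the hadron in a fraction $e^{-2\eta}$ of the
internal period, and they left open the precise meaning of the word
decoherence.

Three questions remain. Is $e^{-2\eta}$ the size of some measure of
coherence, in addition to being a ratio of two times? Does it survive
when the oscillator is replaced by another binding force? What is the
coefficient in front of it? We answer them by computing, to leading
order, the smallest error which any incoherent ensemble must make in
imitating the hadron.

In Sec.~\ref{earlier}, we review the earlier work. Section~\ref{tools}
collects the phase-space formulas we need. In Sec.~\ref{restof}, the
time separations are integrated out and decoherence is defined. In
Sec.~\ref{parton}, the boost is shown to produce an effective Planck
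constant $2e^{-2\eta}$, and the main result is stated as
Eq.~(\ref{main}).

The proof has two parts. In Sec.~\ref{upper}, we construct an incoherent
ensemble with the stated error. In Sec.~\ref{lower}, we show that no
ensemble does better. In Sec.~\ref{timeenergy}, the coefficient is
related to Dirac's time-energy uncertainty relation and evaluated for
oscillators. We return to the measurement problem in
Sec.~\ref{measure}.

\section{Feynman's Oscillators and What Followed}\label{earlier}

Feynman, Kislinger, and Ravndal described hadrons by relativistic
oscillators~\cite{fkr71}. Kim and Noz showed that the normalizable
solutions are squeezed along the light cone by a boost, and that they
acquire the wide momentum distribution of partons~\cite{kn77}. Kim and
Wigner computed the entropy due to the unobserved time
separation~\cite{kiwi90}, which belongs to what Feynman called the rest
of the universe~\cite{fey72}. Later accounts include excited states and
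a hadronic temperature~\cite{kn14}. They remain within the oscillator
model, and their estimate of decoherence is the ratio of times given in
Ref.~\cite{kn02}.

In quantum chromodynamics, Kharzeev and Levin related parton
distributions to entanglement entropy~\cite{kl17}. Kharzeev argued that
the parton density matrix becomes diagonal when it is averaged over
unobservable phases~\cite{kharzeev}. This argument describes the limiting
state. Our concern is with the error at large but finite rapidity.

The sharpest related results come from quantum optics. If the
time-separation wave function is the oscillator ground state, a boost
followed by the trace over time is mathematically a quantum-limited
amplifier~\cite{caves82} with gain $\cosh^2\eta$. At infinite gain this
amplifier is known to approach a measurement followed by a
preparation~\cite{depalma18}. Recently, Gao and Adesso found the
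separable state closest in fidelity to any Gaussian state~\cite{gao26}.
They also proved that the best measure-and-prepare imitation of $n$ such
amplifiers has a worst-case infidelity which, in our notation, is
\begin{equation}\label{gaussian}
1-(\tanh\eta)^{2n}=4n\,e^{-2\eta}+O(e^{-4\eta}).
\end{equation}

These results are exact at every rapidity, but they need a Gaussian state
or a Gaussian channel. For a hadron built from two oscillator levels,
Eq.~(\ref{gaussian}) is only an upper bound. It does not apply if the
time distribution is not Gaussian, or if it differs from level to level
in the rest frame. We shall obtain the exact leading coefficient in all
these cases. To our knowledge, this law is new both for hadrons and for
amplifiers.

\section{Operators in Phase Space}\label{tools}

Let $X=(u,k)$ be a point of $\mathbb{R}^{2n}$. The indices $i,j$ run from
$1$ to $2n$, and repeated indices are summed. We write
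\begin{equation}
\Omega=\begin{pmatrix}0&1_n\\-1_n&0\end{pmatrix},\qquad
\{a,b\}=\Omega_{ij}\,\partial_i a\,\partial_j b .
\end{equation}
For a small parameter $h>0$, the Weyl operator $\Op(a)$ has the kernel
\begin{equation}\label{weyl}
\Op(a)(x,x')=(2\pi h)^{-n}\int a\Big(\frac{x+x'}{2},k\Big)
e^{ik\cdot(x-x')/h}\,dk .
\end{equation}
The symbol $a$ may be a number, a column, or a matrix. We use four
standard facts~\cite{books}. The symbols in them are Schwartz functions,
and all estimates are uniform when the symbols range over a bounded set
of the Schwartz space.

\begin{itemize}
\item[a.] We have $\Op(a)^\dagger=\Op(a^\dagger)$ and
$\Op(a)\Op(b)=\Op(a\star b)$, where
\begin{equation}\label{star}
a\star b=ab+\frac{ih}{2}\{a,b\}+O(h^2)
\end{equation}
in the Schwartz space. Also
$(2\pi h)^n\Tr[\Op(a)\Op(b)]=\int\tr(ab)\,dX$.

\item[b.] The operator norm satisfies $\|\Op(a)\|\le\sup\|a\|+O(h)$, and
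the trace norm satisfies $(2\pi h)^n\|\Op(a)\|_1=O(1)$.

\item[c.] For a real scalar symbol, $\Op(a)\ge\inf a-O(h^2)$. This is the
Fefferman--Phong inequality~\cite{fp78}.

\item[d.] Call a real symmetric matrix $J$ admissible if
$J-i\Omega\ge0$. There is then a density matrix $\tau_{Y,J}$ whose Wigner
function is the Gaussian with mean $Y$ and covariance
$hJ/2$~\cite{smd94}. Expanding the convolution with this Gaussian and
using (b), we have, in trace norm,
\begin{equation}\label{smooth}
\int a(Y)\otimes\tau_{Y,J}\,dY=(2\pi h)^n
\Op\Big(a+\frac h4J_{ij}\partial_i\partial_j a\Big)+O(h^2).
\end{equation}
\end{itemize}

We also need one function of matrices. Let $G=g+iB$ be a positive
semidefinite Hermitian matrix of size $2n$, with $g$ and $B$ real. With
$|A|=(A^TA)^{1/2}$, define
\begin{equation}\label{kappa}
\nu(g)=\frac12\tr\big|g^{1/2}\Omega g^{1/2}\big|,\qquad
\kappa(G)=\nu(g)+\frac12\tr(\Omega B).
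\end{equation}
Here $\nu(g)$ is the sum of the symplectic eigenvalues of $g$. Its known
variational form~\cite{bhatia15} gives
\begin{equation}\label{vari}
\kappa(G)=\inf_{J\ \mathrm{admissible}}\ \frac12\tr[(J-i\Omega)G].
\end{equation}
To check this, note that $\tr[(J-i\Omega)G]=\tr(Jg)+\tr(\Omega B)$. With
$A=g^{1/2}\Omega g^{1/2}$, admissibility gives
$g^{1/2}Jg^{1/2}\ge\pm iA$. Taking the trace in an eigenbasis of $iA$,
we get $\tr(Jg)\ge\tr|A|$. If $g$ is invertible, equality holds for the
admissible matrix $J=g^{-1/2}|A|g^{-1/2}$. Otherwise we use the minimizer
for $g+\epsilon$ and let $\epsilon\to0$.

Thus $\kappa$ is continuous and homogeneous of degree one. From
Eq.~(\ref{vari}) and the choice $J=1$, it satisfies
$0\le\kappa(G)\le\tr G$.

\section{Time-separation Variables and the Meaning of
Decoherence}\label{restof}

A hadron made of $n+1$ quarks has $n$ longitudinal separations $z$ and
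$n$ time separations $t$. We measure them in a fixed unit and set
$\hbar=c=1$. Let the rest-frame wave function be a column $\Psi(z,t)$
with $d$ components, normalized by $\int|\Psi|^2dz\,dt=1$. The component
index stands for variables which a longitudinal boost leaves alone, such
as flavor or a finite set of transverse levels. We impose no wave
equation.

In Dirac's light-cone variables $u=(z+t)/\sqrt2$ and
$v=(z-t)/\sqrt2$~\cite{dir49}, write $\Psi(z,t)=\Phi(u,v)$. As in
Ref.~\cite{kn02}, the boosted wave function and the observed density
matrix are
\begin{equation}\label{rho}
\Psi_\eta(z,t)=\Phi(e^{-\eta}u,e^{\eta}v),\qquad
\rho_\eta(z,z')=\int\Psi_\eta(z,t)\Psi_\eta(z',t)^\dagger\,dt .
\end{equation}
The operator $\rho_\eta$ acts on $\mathbb{C}^d\otimes L^2(\mathbb{R}^n)$.

We call a state incoherent if it is separable~\cite{werner89}, that is,
a mixture of products of a vector in $\mathbb{C}^d$ and a wave function
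of $z$. No preferred basis enters this definition. The remaining
coherence is measured by
\begin{equation}\label{DI}
D_\eta=\inf_{\sigma}\frac12\|\rho_\eta-\sigma\|_1,\qquad
I_\eta=1-\sup_{\sigma}F(\rho_\eta,\sigma),
\end{equation}
where $\sigma$ runs over the separable states and
$F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. The first is the smallest
error with which one incoherent ensemble reproduces the probabilities of
all measurements that ignore $t$. The second is the geometric measure of
entanglement~\cite{streltsov10}.

The definition also tests the superposition of hadronic levels. Take
orthonormal levels $\psi_1,\dots,\psi_d$, and let the components of
$\Psi$ be $\psi_m/\sqrt d$. The off-diagonal blocks of $\rho_\eta$ are
then the interference terms between the levels. In this case $\rho_\eta$
is separable exactly when the observed states of all superpositions can
be produced by one fixed procedure, which measures the hadron and
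prepares a new state from the classical record~\cite{hsr03}.

\section{Feynman's Parton Picture as a Classical Limit}\label{parton}

Let $k$ be the light-cone momentum conjugate to $v$, and define
\begin{equation}\label{f}
f(u,k)=(2\pi)^{-n/2}\int\Phi(u,v)\,e^{-ik\cdot v}\,dv,\qquad
w=f^\dagger f .
\end{equation}
The map from $\Psi$ to $f$ is unitary and preserves the Schwartz space.
In particular, $w$ is a probability distribution. From now on we put
\begin{equation}
h=2e^{-2\eta}.
\end{equation}
With $z=x/\sqrt h$ and $t=x'/\sqrt h$, the arguments of $\Phi$ in
Eq.~(\ref{rho}) become $(x+x')/2$ and $(x-x')/h$. Comparison with
Eq.~(\ref{weyl}) gives
\begin{equation}
h^{-n/2}\,\Psi_\eta(x/\sqrt h,x'/\sqrt h)=(2\pi h)^{n/2}\Op(f)(x,x').
\end{equation}
The rescaling of $z$ is unitary and does not change $D_\eta$ or $I_\eta$.
In the variable $x$, we have the exact formula
\begin{equation}\label{moyal}
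\rho_\eta=(2\pi h)^n\Op(f)\Op(f)^\dagger
=(2\pi h)^n\Op(f\star f^\dagger).
\end{equation}
The ratio of times found by Kim and Noz thus plays the role of Planck's
constant.

For a Schwartz wave function, Eqs.~(\ref{star}), (\ref{smooth}), and
(\ref{moyal}) give
\begin{equation}\label{ensemble}
\Big\|\rho_\eta-\int f(Y)f(Y)^\dagger\otimes\tau_{Y,1}\,dY\Big\|_1=O(h).
\end{equation}
Each of the two operators changes by at most $2\|\Psi-\Psi'\|$ when
$\Psi$ is replaced by another normalized function $\Psi'$. The left side
therefore tends to zero for every normalizable wave function.

The mixture in Eq.~(\ref{ensemble}) is the parton ensemble. It consists
of wave packets of fixed width in $z$, with positions $e^\eta u/\sqrt2$
and momenta $e^\eta k/\sqrt2$ drawn from $w(u,k)$. Each packet is a
product over the $n$ separations. Both distributions widen with the
boost, as they do for oscillators~\cite{kn77}.

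This ensemble need not be the best one. To describe the best possible
error, define at the points where $w>0$
\begin{equation}\label{G}
\hat f=\frac{f}{\sqrt w},\qquad Q=1-\hat f\hat f^\dagger,\qquad
G_{ij}=(\partial_if)^\dagger Q\,\partial_jf=g_{ij}+iB_{ij},
\end{equation}
and put $G=0$ where $w=0$. Then $g/w$ is the quantum metric of the family
$\hat f(X)$~\cite{provost80}, and $B/w$ is its Berry curvature up to a
conventional factor~\cite{berry84}.

We can now state the main result. {\it For all $n$ and $d$, and for every
normalized Schwartz wave function $\Psi$,}
\begin{equation}\label{main}
\lim_{\eta\to\infty}\frac{D_\eta}{2e^{-2\eta}}
=\lim_{\eta\to\infty}\frac{I_\eta}{2e^{-2\eta}}=\K,\qquad
\K=\int\Big[\nu(g)+\frac12\tr(\Omega B)\Big]du\,dk .
\end{equation}
The integrand is $\kappa(G)$, and so $0\le\K\le\int|\nabla f|^2dX$. For a
hadron with two quarks,
\begin{equation}\label{meson}
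\K=\int\Big(\sqrt{\det g}-B_{12}\Big)\,du\,dk .
\end{equation}
The inequality $\sqrt{\det g}\ge|B_{12}|$ is familiar from the geometry
of energy bands~\cite{roy14}. The coherence of a fast meson is the
integrated gap in one of its two signed forms.

\section{Partons as Nearly Incoherent Particles}\label{upper}

In this section we show that the upper limits of $D_\eta/h$ and
$I_\eta/h$ are at most $\K$. We improve the parton ensemble in two ways.
The shape of each packet is adapted to the local metric, and the column
$f$ is corrected at order $h$.

By a cutoff we mean a smooth function $\theta$, with $0\le\theta\le1$,
whose support is a compact subset of the open set where $w>0$. Put
\begin{equation}
A_i=\theta\,\frac{f^\dagger\partial_if}{w},\qquad
\xi_i=\partial_if-A_if,\qquad G^\theta_{ij}=\xi_i^\dagger\xi_j .
\end{equation}
The $\xi_i$ are Schwartz functions, and $|\xi_i|\le|\partial_if|$. The
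gradient of $f$ vanishes almost everywhere on the zero set of $f$. Hence
$G^\theta\to G$ almost everywhere as $\theta$ increases to one on the set
$w>0$. Given $\delta>0$, dominated convergence lets us fix $\theta$ with
$\int\kappa(G^\theta)\,dX\le\K+\delta$.

Next take a dense sequence $J^1,J^2,\dots$ of admissible matrices. By
Eq.~(\ref{vari}) and dominated convergence, there is a finite $L$ with
\begin{equation}
\int\min_{\alpha\le L}\frac12\tr[(J^\alpha-i\Omega)G^\theta]\,dX
\le\K+2\delta .
\end{equation}
Divide phase space into $L$ measurable sets according to which $\alpha$
gives the minimum, and mollify their indicator functions. We obtain
smooth functions $\mu_\alpha\ge0$ with sum one and with all derivatives
bounded. The matrix $J(X)=\sum_\alpha\mu_\alpha(X)J^\alpha$ is admissible
at every point. Therefore
\begin{equation}
P=\frac12(J-i\Omega)_{ij}\,\xi_i\xi_j^\dagger
\end{equation}
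is a positive semidefinite $d\times d$ matrix. If the mollifier is narrow
enough,
\begin{equation}\label{kplus}
\kappa_+\equiv\int\tr P\,dX
=\int\frac12\tr[(J-i\Omega)G^\theta]\,dX\le\K+3\delta .
\end{equation}
None of these choices depends on $h$.

The product rule and the substitution $\partial_if=\xi_i+A_if$ give
\begin{equation}\label{identity}
\frac14\partial_i\partial_j(J_{ij}ff^\dagger)-\frac i2\{f,f^\dagger\}
=P+bf^\dagger+fb^\dagger,
\end{equation}
where $b$ is the Schwartz column
\begin{equation}
b=\frac14J_{ij}\partial_i\partial_jf
+\frac12(\partial_iJ_{ij})\partial_jf
+\frac18(\partial_i\partial_jJ_{ij})f
+\frac12(J-i\Omega)_{ij}\bar A_j\Big(\xi_i+\frac12A_if\Big).
\end{equation}
The last two terms of Eq.~(\ref{identity}) can be cancelled by shifting
$f$. Consider the unnormalized separable operator
\begin{equation}
\sigma_0=\sum_\alpha\int\mu_\alpha(Y)
\big[(f-hb)(f-hb)^\dagger\big](Y)\otimes\tau_{Y,J^\alpha}\,dY .
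\end{equation}
By Eqs.~(\ref{smooth}), (\ref{identity}), and (\ref{moyal}), we have in
trace norm
\begin{equation}
\sigma_0=(2\pi h)^n\Op\Big(ff^\dagger+\frac{ih}2\{f,f^\dagger\}+hP\Big)
+O(h^2)=\rho_\eta+h\Pi+O(h^2).
\end{equation}
Here $\Pi=\int P(Y)\otimes\tau_{Y,1}\,dY$ is a positive operator with
trace $\kappa_+$. The separable state $\sigma=\sigma_0/\Tr\sigma_0$ thus
satisfies
\begin{equation}\label{sigmaprime}
\|\sigma-\sigma'\|_1=O(h^2),\qquad
\sigma'=(1-h\kappa_+)\rho_\eta+h\Pi,
\end{equation}
and $\sigma'$ is a density matrix for small $h$.

Since $\frac12\|\sigma'-\rho_\eta\|_1\le h\kappa_+$, we obtain
$D_\eta\le h\kappa_++O(h^2)$. Since $\sigma'\ge(1-h\kappa_+)\rho_\eta$,
we also have $F(\rho_\eta,\sigma')\ge1-h\kappa_+$. Now $\sqrt{1-F}$ is a
metric on density matrices, and
$1-F(\sigma,\sigma')\le\|\sigma-\sigma'\|_1$~\cite{fidelity}. Hence
$\sqrt{I_\eta}\le\sqrt{h\kappa_+}+O(h)$. We let $h\to0$ and then
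$\delta\to0$ in Eq.~(\ref{kplus}). This proves both upper bounds.

\section{Coherence Left in the Partons}\label{lower}

We now have to exclude every other separable state. For this purpose we
construct an observable which is nonnegative on all product states but
has a negative mean value in $\rho_\eta$.

The idea is as follows. In $\rho_\eta$, the internal vector follows
$\hat f(X)$ so closely that a mismatch has probability $O(h^2)$. In a
product state the internal vector is fixed, while the uncertainty
relation spreads $X$ over a width $\sqrt h$. A mismatch of order $h$
results. This is the mechanism of Melin's inequality~\cite{melin71}. We
need a form of it which is uniform in the internal vector, and we derive
this from (c).

Fix a cutoff $\theta$ and a number $0<\epsilon<1$. The constants below
may depend on them and on $f$, but not on $h$ or on the unit vector $r$
introduced shortly. The mismatch is measured by
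\begin{equation}
T=\Op(\theta Q)^2,\qquad 0\le T\le1+O(h).
\end{equation}
Since $Qf=0$, Eqs.~(\ref{star}) and (\ref{moyal}) give
\begin{equation}\label{Trho}
\Tr(\rho_\eta T)=\int|(\theta Q)\star f|^2\,dX=O(h^2).
\end{equation}

For a constant unit vector $r\in\mathbb{C}^d$, the operator
$T_r=r^\dagger Tr$ acts on $L^2(\mathbb{R}^n)$. In operator norm,
\begin{equation}\label{Tr}
T_r=\Op(p_r+hm_r)+O(h^2),\qquad p_r=\theta^2|Qr|^2,\qquad
m_r=\frac i2\,r^\dagger\{\theta Q,\theta Q\}r .
\end{equation}
Both symbols are real. Let us say that $r$ is matched at $X$ if
$r=\hat f(X)$. Differentiating $\theta Qf=0$, we find
$[\partial_j(\theta Q)]f=-\theta Q\,\partial_jf$. At a matched point,
therefore,
\begin{equation}\label{mmatch}
m_r=\frac{i\theta^2}{2w}\,\Omega_{ij}G_{ij}
=\frac{\theta^2}{2w}\tr(\Omega B).
\end{equation}
This is the curvature term of Eq.~(\ref{main}).

The metric term is the zero-point energy of $\Op(p_r)$. To extract it,
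define on the set $w>0$ the smooth real matrices
\begin{equation}
M=(g+\epsilon)^{-1/2},\qquad N=Mg\,\Omega\,gM,\qquad
S=N(N^TN+\epsilon)^{-1/2}.
\end{equation}
The matrices $N$ and $S$ are antisymmetric, and $\|S\|<1$. Thus $1+iS$ is
positive definite. Define
\begin{equation}
e_i=M_{ij}Q\,\partial_jf,\qquad
y_i=\theta\,\mathrm{Re}\big[(r^\dagger\hat f)(e_i^\dagger r)\big],\qquad
c=(1+iS)^{1/2}y .
\end{equation}
The functions $y_i$ and $c_i$ are smooth and compactly supported. The
real Gram matrix $\mathrm{Re}(e_i^\dagger e_j)$ is $MgM\le1$, and
$e_i^\dagger r=e_i^\dagger Qr$. By Bessel's inequality for the real inner
product,
\begin{equation}\label{bessel}
|c|^2=|y|^2\le p_r .
\end{equation}

At a matched point, $y=0$. Differentiating $e_i^\dagger f=0$, we find
there
\begin{equation}
\partial_jy_i=-\frac{\theta}{\sqrt w}(Mg)_{ij},\qquad
\{y_i,y_j\}=\frac{\theta^2}{w}N_{ij}.
\end{equation}
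Derivatives of $S$ do not contribute to $\partial c$ where $y=0$. Hence,
at a matched point,
\begin{equation}\label{cmatch}
-\frac i2\{\bar c_i,c_i\}=-\frac i2(1+iS)_{ij}\{y_i,y_j\}
=\frac{\theta^2}{w}\,\nu_\epsilon,\qquad
\nu_\epsilon=\frac12\tr\frac{N^TN}{(N^TN+\epsilon)^{1/2}} .
\end{equation}
We have $0\le\nu_\epsilon\le\frac12\tr|N|\le\frac12\tr g$. As
$\epsilon\to0$, the matrix $Mg$ tends to $g^{1/2}$, and so $\nu_\epsilon$
tends to $\nu(g)$ at every point.

We now take a sum of squares out of Eq.~(\ref{Tr}). By
Eq.~(\ref{star}),
\begin{equation}\label{squares}
T_r=(1-\epsilon)\Op(c_i)^\dagger\Op(c_i)
+\Op\big(p_r-(1-\epsilon)|c|^2+hq_r\big)+O(h^2),
\end{equation}
with the real symbol
$q_r=m_r-\frac i2(1-\epsilon)\{\bar c_i,c_i\}$. According to
Eqs.~(\ref{mmatch}) and (\ref{cmatch}), its value at a matched point is
\begin{equation}\label{lambda}
\lambda(X)=\frac{\theta^2}{w}
\Big[(1-\epsilon)\nu_\epsilon+\frac12\tr(\Omega B)\Big].
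\end{equation}
This is a smooth compactly supported function which does not involve $r$.

Let us compare $q_r$ with $\lambda$ at the other points. The terms of
$q_r$ in which both derivatives fall on $\theta$ cancel, because $\Omega$
is antisymmetric. Thus $q_r$ is $\theta$ times a polynomial in the
entries of $rr^\dagger$, with coefficients bounded on the support of
$\theta$. Since $\|rr^\dagger-\hat f\hat f^\dagger\|=|Qr|$, there is a
constant $C$ with
\begin{equation}
|q_r-\lambda|\le C\theta|Qr|=C\sqrt{p_r}.
\end{equation}
Together with Eq.~(\ref{bessel}), this gives
\begin{equation}\label{pointwise}
p_r-(1-\epsilon)|c|^2+h(q_r-\lambda)\ \ge\
\epsilon p_r-Ch\sqrt{p_r}\ \ge\ -\frac{C^2h^2}{4\epsilon}.
\end{equation}

The symbols on the left form a bounded set in the Schwartz space as $r$
and $h$ vary. We apply (c) to them and drop the positive sum of squares
in Eq.~(\ref{squares}). The result is $T_r\ge h\Op(\lambda)-C_1h^2$, with
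one constant $C_1$ for all $r$. The observable
\begin{equation}
W=T-h\,(1\otimes\Op(\lambda))+C_1h^2
\end{equation}
therefore satisfies $\Tr(\sigma W)\ge0$ for every separable $\sigma$. Its
spectrum lies between $-O(h)$ and $1+O(h)$. From Eq.~(\ref{Trho}), the
trace formula in (a), and $W^2\le2T^2+O(h^2)$, we obtain
\begin{equation}\label{Wrho}
\Tr(\rho_\eta W)=-h\kappa_-+O(h^2),\qquad
\Tr(\rho_\eta W^2)=O(h^2),\qquad
\kappa_-=\int w\lambda\,dX .
\end{equation}

The operator $\sigma-\rho_\eta$ has zero trace, and the spectrum of $W$
has width at most $1+O(h)$. For every separable $\sigma$, therefore,
\begin{equation}\label{Dlow}
h\kappa_--O(h^2)\le\Tr[(\sigma-\rho_\eta)W]
\le\big(1+O(h)\big)\,\frac12\|\sigma-\rho_\eta\|_1 .
\end{equation}

For the fidelity we follow Alberti's variational
method~\cite{alberti83}. Put $Z=1-(1-\epsilon)W$, so that
$Z\ge\epsilon/2$ for small $h$, and $\Tr(\sigma Z)\le1$. The Schwarz
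inequality gives
$F(\rho_\eta,\sigma)\le\Tr(\rho_\eta Z^{-1})\Tr(\sigma Z)$. Since
$Z^{-1}=1+(1-\epsilon)W+(1-\epsilon)^2WZ^{-1}W$, Eq.~(\ref{Wrho}) leads
to
\begin{equation}\label{Ilow}
F(\rho_\eta,\sigma)\le1-(1-\epsilon)h\kappa_-+O(h^2).
\end{equation}

By Eqs.~(\ref{Dlow}) and (\ref{Ilow}), the lower limits of $D_\eta/h$ and
$I_\eta/h$ are at least $\kappa_-$ and $(1-\epsilon)\kappa_-$
respectively. Finally we let $\epsilon\to0$ and let $\theta$ increase to
one. Since $|w\lambda|\le\tr g\le|\nabla f|^2$, dominated convergence in
Eq.~(\ref{lambda}) gives $\kappa_-\to\K$. This completes the proof of
Eq.~(\ref{main}).

\section{Time-energy Uncertainty Relation}\label{timeenergy}

Following Dirac~\cite{dir27}, Kim and Noz allow an uncertainty but no
excitations along the time direction. Without assuming oscillator forces,
we express this condition by writing the components as
\begin{equation}\label{factor}
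\Psi_m(z,t)=\psi_m(z)\chi(t),
\end{equation}
where all factors are Schwartz functions and $\chi$ is normalized. Let
$R=(-i\partial_t,\,t)$, and let $V$ be the symmetrized covariance matrix
of these $2n$ operators in the state $\chi$. Up to a sign,
$-i\partial_t$ is the energy separation.

We shall show that, {\it for fixed $\chi$, the supremum over all $d$ and
all spatial wave functions is}
\begin{equation}\label{sup}
\sup\K=n+2\nu(V).
\end{equation}

For the form (\ref{factor}), Eq.~(\ref{f}) becomes
\begin{equation}\label{stft}
f_m(X)=\pi^{-n/2}\int\psi_m(z)\,(U_X\chi)(z)\,dz,\qquad
(U_X\chi)(z)=e^{ik\cdot(u-\sqrt2z)}\chi(\sqrt2u-z).
\end{equation}
The operator $U_X$ is unitary. In this section, let $\xi_i$ be the column
obtained from $f$ when $\chi$ is replaced by
$\chi_i=i\sqrt2\,(R_i-\langle R_i\rangle)\chi$. Differentiation of
Eq.~(\ref{stft}) gives
\begin{equation}\label{covder}
\partial_if=\xi_i+i\gamma_if
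\end{equation}
with real functions $\gamma_i(X)$. Thus $G_{ij}=\xi_i^\dagger Q\xi_j$,
and $G$ is bounded above by the Gram matrix $\xi_i^\dagger\xi_j$. The
canonical commutation relations and the unitarity of Eq.~(\ref{f}) give
\begin{equation}\label{gram}
\langle\chi,\chi_i\rangle=0,\qquad
\int\xi_i^\dagger\xi_j\,dX=\langle\chi_i,\chi_j\rangle
=(2V-i\Omega)_{ij}.
\end{equation}
Using a constant $J$ in Eq.~(\ref{vari}) and then minimizing over it, we
obtain $\K\le\kappa(2V-i\Omega)=n+2\nu(V)$.

To approach this bound, let $\phi_0,\phi_1,\dots$ be the oscillator
eigenfunctions, and take $\psi_m=L^{-n/2}\phi_{m_1}\cdots\phi_{m_n}$ with
$0\le m_l<L$. Consider the region where $u_l^2+k_l^2\le(1-\delta)L$ for
every $l=1,\dots,n$. Its volume is $[\pi(1-\delta)L]^n$. The operator
$U_X$ is a reflection followed by a displacement. If $\hat N_l$ is the
$l$th number operator and $\varphi$ is a fixed Schwartz function, it
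follows that
\begin{equation}
\|(\hat N_l-u_l^2-k_l^2)\,U_X\varphi\|=O(1+|X|).
\end{equation}
By Chebyshev's inequality, the weight of $U_X\varphi$ outside the span of
the $\psi_m$ is $O(1/L)$, uniformly in this region. We apply this to
$\chi$ and the $\chi_i$. The Gram matrix of $(f,\xi_i)$, multiplied by
$(\pi L)^n$, then tends uniformly to that of $(\chi,\chi_i)$. By
Eq.~(\ref{gram}), $(\pi L)^nG$ tends uniformly to $2V-i\Omega$. Since
$\kappa\ge0$ outside the region,
\begin{equation}
\liminf_{L\to\infty}\K\ge(1-\delta)^n\,[n+2\nu(V)],
\end{equation}
and Eq.~(\ref{sup}) follows as $\delta\to0$.

For two quarks and a real $\chi$, we have $\nu(V)=\Delta t\,\Delta E$.
Whatever the binding force, therefore,
\begin{equation}
D_\eta\le\frac{\frac12+\Delta t\,\Delta E}{\cosh^2\eta}+o(e^{-2\eta}),
\end{equation}
and the numerator cannot be reduced. In general, the uncertainty relation
says that $\nu(V)\ge n/2$, with equality only for Gaussian
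states~\cite{smd94}. A Gaussian time distribution thus gives the smallest
supremum, namely $2n$. The corresponding value $4ne^{-2\eta}$ agrees with
the result of Gao and Adesso in Eq.~(\ref{gaussian}).

For the distribution $\chi=\pi^{-n/4}e^{-t^2/2}$ used by Kim and Noz, we
can evaluate $\K$ for every state. In this case $\xi_{n+l}=-i\xi_l$, so
that $G\Omega=\Omega G=iG$. It follows that $g$ commutes with $\Omega$
and that $\Omega B=g$. Each term of $\kappa$ then equals $\frac12\tr g$,
and
\begin{equation}
\kappa(G)=\tr G=\sum_i|\xi_i|^2-\frac1w\sum_i|f^\dagger\xi_i|^2 .
\end{equation}
By Eq.~(\ref{covder}), $\mathrm{Re}(f^\dagger\xi_i)=\frac12\partial_iw$.
Combined with $\xi_{n+l}=-i\xi_l$, this gives
$\sum_i|f^\dagger\xi_i|^2=\frac12|\nabla w|^2$. Using Eq.~(\ref{gram}),
we arrive at
\begin{equation}\label{fisher}
\K=2n-\frac12\int\frac{|\nabla w|^2}{w}\,du\,dk .
\end{equation}
In the oscillator model, the remaining coherence can thus be read from
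the Fisher information of the parton phase-space distribution. For $d=1$
we have $Q=0$ and $\K=0$, and Eq.~(\ref{fisher}) reduces to an identity
of Carlen~\cite{carlen91}.

As an example, take the two lowest levels,
$\Psi=(\phi_0(z),\phi_1(z))^T\phi_0(t)/\sqrt2$. At rest $\rho_0$ is a
maximally entangled pure state, and $I_0=1/2$. With $s=u^2+k^2$, we find
$f=(2\pi)^{-1/2}e^{-s/2}(1,\,u-ik)^T$ and
$\tr G=e^{-s}/[\pi(1+s)]$. Hence
\begin{equation}
\K=\int_0^\infty\frac{e^{-s}}{1+s}\,ds=0.596\ldots,
\end{equation}
which is the Euler--Gompertz constant. The Gaussian worst-case bound
gives only $\K\le2$. At the rapidity of a 900 GeV proton, used as an
illustration in Ref.~\cite{kn02}, the leading term $2\K e^{-2\eta}$ is
about $3\times10^{-7}$.

\section{Measurement Problem}\label{measure}

We have kept the two premises of Kim and Noz. The hadron has a
normalizable wave function in the space and time separations, and the
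time separations are not measured. We have not derived these premises
from quantum chromodynamics, and the number of quarks is fixed. The
remainder in Eq.~(\ref{main}) has been controlled for each wave function,
with no claim of uniformity.

Under these premises, every normalizable hadron approaches the parton
ensemble of Eq.~(\ref{ensemble}). For smooth and rapidly decreasing wave
functions, the error of the best incoherent description is
$2\K e^{-2\eta}$ to leading order. When $\K>0$, the observable $W$ of
Sec.~\ref{lower} displays this error without using the time separations.

The remaining coherence is not determined by how mixed the state is. By
Eq.~(\ref{moyal}), the purity is
$\Tr\rho_\eta^2=(2\pi h)^n[\int w^2dX+O(h)]$. Let us exchange $z$ and $t$
in the two-level example. This replaces $k$ by $-k$, and leaves $w$ and
the leading purity as they were. The Berry curvature changes its sign,
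however, and Eq.~(\ref{meson}) gives $\K=0$. The degree of mixing
reflects the phase-space volume which the partons occupy, while the
coherence reflects how the internal state turns within that volume.

\end{document}
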